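\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\begin{frontmatter}
\title{A short proof of the infinite log-concavity of the Taylor
coefficients of the Riemann xi-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expand the Riemann xi-function as
$\xi(1/2+\sqrt x)=\sum_{n\ge0}\lambda_nx^n$, and let $\cL$ be the
operator $a_n\mapsto a_n^2-a_{n-1}a_{n+1}$.
Liu and Mao [arXiv, 2026] settled a conjecture of Zhu by showing that
every iterate $\cL^m\lambda$ is a positive sequence. Their argument uses
saddle-point estimates and interval arithmetic.
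We give a short proof that needs neither, and we obtain more: for every
$m\ge1$, the function $\sum_{n\ge0}(\cL^m\lambda)_nx^n$ belongs
unconditionally to the Laguerre--P\'olya class.
The main step extends a theorem of Br\"and\'en
[J. Reine Angew. Math., 2011]: if the zeros of a real polynomial make
angles with the negative axis whose squares have a small sum, then a single
application of $\cL$ makes all the zeros real.
The only numerical input is the classical value of the sum of
$\Re(1/\rho)$ over the zeros of $\xi$.
\end{abstract}
\end{frontmatter}

\tableofcontents

%=================================================
\section{Introduction}
%=================================================
The Riemann xi-function
\begin{equation*}
\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)
\end{equation*}
is entire and is an even function of $s-1/2$. Hence
\begin{equation}\label{eq:F}
F(x)=\xi\!\left(\frac12+\sqrt x\right)=\sum_{n=0}^\infty\lambda_nx^n
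\end{equation}
is an entire function of $x$.
The \emph{Laguerre--P\'olya class} $\mathcal{LP}$ consists of the locally
uniform limits of real polynomials with only real zeros; see~\cite{RS02}.
The Riemann hypothesis amounts to the statement $F\in\mathcal{LP}$, and
several consequences of this statement are known unconditionally.
Csordas, Norfolk and Varga~\cite{CNV86} proved the Tur\'an inequalities for
$(n!\lambda_n)_{n\ge0}$, and Dimitrov and Lucas~\cite{DL11} proved their
higher-order analogue. Griffin, Ono, Rolen and Zagier~\cite{GORZ19} showed
that, in each degree, all but finitely many of the associated Jensen
polynomials have only real zeros.

We are concerned with iterated log-concavity.
Given a real sequence $a=(a_n)_{n\ge0}$, put $a_{-1}=0$ and
\begin{equation*}
(\cL a)_n=a_n^2-a_{n-1}a_{n+1},\qquad n\ge0.
\end{equation*}
We let $\cL$ act on polynomials and power series through their
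coefficients. Following Boros and Moll~\cite{BM04}, we call $a$
\emph{infinitely log-concave} if $\cL^ma$ is nonnegative for all $m\ge1$.
Br\"and\'en~\cite{Bra11} proved that $\cL$ preserves the class of
polynomials with only negative zeros, as conjectured by Fisk, by McNamara
and Sagan~\cite{MS10}, and by Stanley. It follows that
$(\lambda_n)_{n\ge0}$ is infinitely log-concave under the Riemann
hypothesis. Zhu~\cite{Zhu23} treated the first six iterates without this
hypothesis and conjectured the general case.

Liu and Mao~\cite{LM26} recently proved the conjecture, with strict
inequalities. For $n\ge12000$ they derive an explicit saddle-point
approximation to an interpolation of $\lambda_n$ and follow it through
about $\log_2n$ iterations. For smaller $n$ they use certified quadrature
and interval arithmetic. A closure argument then joins the two ranges.
We give a different proof of their theorem, which is part~(i) below.
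The proof also yields part~(ii), which we have not found in the literature.

\begin{theorem}\label{thm:main}
Let $F$ and $(\lambda_n)_{n\ge0}$ be as in~\eqref{eq:F}. Then
\begin{itemize}
\item[\rm(i)] $(\cL^m\lambda)_n>0$ for all $m\ge0$ and $n\ge0$;
\item[\rm(ii)] for every $m\ge1$, the series $\cL^mF$ is an entire
function in $\mathcal{LP}$, and all its zeros are negative.
\end{itemize}
\end{theorem}

Instead of estimating the coefficients, we work with the zeros of $F$.
Br\"and\'en~\cite{Bra11} also showed that $\cL$ at most doubles the opening
of a sector about the negative axis that contains the zeros of a polynomial.
That bound controls only finitely many iterations.
We show that for a real polynomial whose zeros are close enough to the
axis, the first iteration already brings them onto it.

\begin{theorem}\label{thm:poly}
Let $N\ge1$, and let
\begin{equation}\label{eq:P}
P(x)=\prod_{j=1}^N(1+z_jx),\qquad
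z_j=r_je^{i\theta_j},\quad r_j>0,\quad|\theta_j|<\frac\pi2,
\end{equation}
have real coefficients. If
\begin{equation}\label{eq:angles}
\sum_{j=1}^N\tan^2\theta_j\le\frac1{12},
\end{equation}
then $\cL P(x)=\prod_{j=1}^N(1+\sigma_jx)$ with all $\sigma_j>0$.
\end{theorem}

When all $\theta_j$ vanish, this is Br\"and\'en's theorem, which our
argument reproves. Some bound on the angles is necessary: for
$0\le\theta<\pi/2$, the polynomial
$\cL(1+2x\cos\theta+x^2)=1+(4\cos^2\theta-1)x+x^2$ has negative zeros only
when $\theta\le\pi/6$. Theorem~\ref{thm:poly} applies to $F$ because a zero
of $\xi$ at height $\gamma$ contributes about $1/\gamma^2$ at most
to~\eqref{eq:angles}, wherever it lies in the critical strip.

Our starting point is taken from~\cite{Bra11}. There the substitution
$x=y^2$ and the quantities $z_jy+1/(z_jy)$ reduce the problem to
nonvanishing in a half-plane, by means of an identity involving the Catalan
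numbers. Lemma~\ref{lem:even} below is that identity in integral form, with
an odd part added. Br\"and\'en concludes with the Grace--Walsh--Szeg\H{o}
theorem and the zeros of Jacobi polynomials. We replace this step by an
integration by parts, which gives a lower bound strong enough to absorb
the non-real zeros.
The principle that an averaging can move conjugate zeros onto the real axis
goes back to de Bruijn~\cite{dB50}.
The plan of proving real-rootedness after one application of $\cL$ was
proposed for the Boros--Moll polynomials by Chen, Yang and
Zhang~\cite{CYZ18}, and was carried out for those polynomials, by another
method, by Xie and Zhang~\cite{XZ26}.
For a different positivity problem attached to $\xi$, Sra~\cite{Sra26} also
treats possible zeros off the critical line as a small perturbation.

In Section~\ref{sec:prelim}, we write $\cL P(y^2)$ as the even part of an
integral $E(y)$ and check the angle condition for $F$.
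Section~\ref{sec:real} gives the lower bound, which shows that $E$ has no
zeros in the right half-plane when $P$ has only real zeros.
In Section~\ref{sec:nonreal}, we allow non-real zeros and prove
Theorem~\ref{thm:poly}. Section~\ref{sec:main} deduces
Theorem~\ref{thm:main} by passing to a limit.

%=================================================
\section{Preliminaries}\label{sec:prelim}
%=================================================
In this section, we set up the integral representation and collect what we
need about the zeros of $F$. For a polynomial $p\in\mathbb C[u]$, define
\begin{equation*}
I(p)=\frac2\pi\int_{-1}^1p(u)\,\omega(u)\,du,
\qquad\omega(u)=(1+u)\sqrt{1-u^2}.
\end{equation*}
Thus $I(1)=1$. To a real polynomial $P$ as in~\eqref{eq:P} we attach
\begin{equation}\label{eq:E}
p_y(u)=\prod_{j=1}^N\bigl(1+2z_jyu+z_j^2y^2\bigr),
\qquad E(y)=I(p_y).
\end{equation}
The $z_j$ are closed under conjugation, so $E$ is a real polynomial.
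It has degree $2N$, and $E(0)=1$.

\begin{lemma}\label{lem:even}
We have $E(y)+E(-y)=2\,(\cL P)(y^2)$.
\end{lemma}

\begin{proof}
Write $P(x)=\sum_na_nx^n$. Since $p_{-y}(u)=p_y(-u)$ and
$\omega(u)+\omega(-u)=2\sqrt{1-u^2}$, the substitution $u=\cos t$ gives
\begin{equation*}
\frac{E(y)+E(-y)}2=\frac2\pi\int_0^\pi p_y(\cos t)\sin^2t\,dt.
\end{equation*}
Moreover,
\begin{equation*}
p_y(\cos t)=P(ye^{it})P(ye^{-it})
=\sum_{j,k}a_ja_ky^{j+k}\cos\bigl((j-k)t\bigr).
\end{equation*}
For an integer $d$, the integral $\frac2\pi\int_0^\pi\cos(dt)\sin^2t\,dt$
equals $1$ if $d=0$, equals $-1/2$ if $d=\pm2$, and vanishes otherwise.
What remains is $\sum_n(a_n^2-a_{n-1}a_{n+1})y^{2n}$.
\end{proof}

We use the following classical facts; see~\cite[Chapter~12]{Dav00}.
The function $\xi$ is entire of order $1$, is real on the real axis, and
satisfies $\xi(s)=\xi(1-s)$ and $\xi(0)=1/2$. It has infinitely many zeros
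$\rho=\beta+i\gamma$, all with $0\le\beta\le1$. Counting them with
multiplicity, we have
\begin{equation}\label{eq:B}
\sum_\rho\frac{\beta}{\beta^2+\gamma^2}
=1+\frac{\gamma_E}2-\frac12\log4\pi=0.023\ldots<\frac1{24},
\end{equation}
where $\gamma_E$ is Euler's constant.
(For the inequality, $\gamma_E<0.58$ and $\log4\pi>2.5$ suffice.)

\begin{lemma}\label{lem:zeros}
We have $\lambda_0>0$ and, locally uniformly in $x$,
\begin{equation}\label{eq:product}
F(x)=\lambda_0\prod_{\gamma>0}(1+z_\rho x),
\qquad z_\rho=-\Bigl(\rho-\frac12\Bigr)^{-2}.
\end{equation}
The arguments $\theta_\rho$ of the numbers $z_\rho$ satisfy
$|\theta_\rho|<\pi/2$ and $\sum_{\gamma>0}\tan^2\theta_\rho<1/12$.
\end{lemma}

\begin{proof}
The map $\rho\mapsto1-\bar\rho$ permutes the zeros, fixes $\gamma$, and
replaces $\beta$ by $1-\beta$. Hence, by~\eqref{eq:B},
\begin{equation}\label{eq:heights}
\frac12\sum_\rho\frac1{1+\gamma^2}
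=\sum_\rho\frac\beta{1+\gamma^2}
\le\sum_\rho\frac\beta{\beta^2+\gamma^2}<\frac1{24}.
\end{equation}
In particular, $\gamma^2>11$ for every zero. So $\xi$ has no real zeros,
and $\lambda_0=\xi(1/2)$ has the sign of $\xi(0)$.
The function $F$ has order $1/2$, and its zeros are the numbers
$(\rho-1/2)^2$ with $\gamma>0$. Hadamard's factorization theorem therefore
gives~\eqref{eq:product}.

Put $\delta=\beta-1/2$, so that $|\delta|\le1/2$ and
$z_\rho=(\gamma-i\delta)^{-2}$. This is a positive multiple of
$\gamma^2-\delta^2+2i\gamma\delta$. Thus $|\theta_\rho|<\pi/2$ and
\begin{equation*}
\tan^2\theta_\rho=\frac{4\gamma^2\delta^2}{(\gamma^2-\delta^2)^2}
\le\frac{\gamma^2}{(\gamma^2-1/4)^2}\le\frac2{1+\gamma^2},
\end{equation*}
where the last step is the inequality $\gamma^4-2\gamma^2+1/8\ge0$.
By conjugation, the left side of~\eqref{eq:heights} equals
$\sum_{\gamma>0}(1+\gamma^2)^{-1}$, and the required bound follows.
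\end{proof}

%=================================================
\section{The case of real zeros}\label{sec:real}
%=================================================
We call a polynomial in $u$ \emph{stable} if it is a product, possibly
empty, of factors $u+w$ with $\Re w\ge0$. Such factors arise from the real
zeros of $P$. Indeed, if $r>0$, $y\ne0$ and $\Re y\ge0$, then
\begin{equation}\label{eq:linear}
1+2ryu+r^2y^2=2ry\,(u+w),\qquad
w=\frac12\Bigl(ry+\frac1{ry}\Bigr),\qquad\Re w\ge0.
\end{equation}
So if all $z_j$ are real, $p_y$ is a nonzero multiple of a stable
polynomial. In this section, we show that $I$ does not vanish on stable
polynomials, and we make this quantitative.

We will use repeatedly that $|1-w|\le|1+w|$ when $\Re w\ge0$. Let
\begin{equation*}
D=\Bigl\{\mu\in\mathbb C:\ |1-\mu|\le\frac35\,|1+\mu|\Bigr\}.
\end{equation*}
Squaring turns the condition into $|\mu-17/8|\le15/8$, so $D$ is the closed
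disk with diameter $[1/4,4]$.

\begin{lemma}\label{lem:disk}
If $p$ is stable, then $I(p)\ne0$, and the ratio $\mu(p)=I(up)/I(p)$ lies
in $D$.
\end{lemma}

\begin{proof}
Write $p=\prod_{j=1}^d(u+w_j)$ and $p_j=p/(u+w_j)$.
The function $(1-u^2)\omega=(1+u)^{5/2}(1-u)^{3/2}$ vanishes at $\pm1$ and
has derivative $(1-4u)\omega$. Integration by parts gives
\begin{equation*}
I\bigl((1-4u)p\bigr)+I\bigl((1-u^2)p'\bigr)=0.
\end{equation*}
Since $p'=\sum_jp_j$ and $(1-u^2)p_j=(1+w_ju)p_j-up$, this becomes
\begin{equation}\label{eq:parts}
(d+4)\,I(up)=I(p)+\sum_{j=1}^dI\bigl((1+w_ju)p_j\bigr).
\end{equation}

We argue by induction on $d$. For $d=0$, we have $I(1)=1$,
and~\eqref{eq:parts} gives $\mu(1)=1/4\in D$.
Let $d\ge1$. By induction, $I(p_j)\ne0$ and $\mu_j=\mu(p_j)\in D$ for each
$j$. As $\Re(\mu_j+w_j)\ge1/4$, we get
\begin{equation*}
I(p)=(\mu_j+w_j)\,I(p_j)\ne0.
\end{equation*}
Dividing~\eqref{eq:parts} by $(d+4)I(p)$, we find
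\begin{equation}\label{eq:convex}
\mu(p)=\frac1{d+4}\Bigl(4\cdot\frac14+\sum_{j=1}^dh_j\Bigr),
\qquad h_j=\frac{1+w_j\mu_j}{\mu_j+w_j}.
\end{equation}
Each $h_j$ lies in $D$, because
\begin{equation*}
|1-h_j|=\frac{|1-\mu_j|\,|1-w_j|}{|\mu_j+w_j|}
\le\frac35\cdot\frac{|1+\mu_j|\,|1+w_j|}{|\mu_j+w_j|}
=\frac35\,|1+h_j|.
\end{equation*}
Thus~\eqref{eq:convex} expresses $\mu(p)$ as a convex combination of points
of the disk $D$.
\end{proof}

The disk $D$ keeps away from the imaginary axis. This gives the following
lower bound, whose constant does not depend on the degree.

\begin{proposition}\label{prop:lower}
If $p$ is stable and $\Re w\ge0$, then
\begin{equation*}
\bigl|I\bigl((u+w)p\bigr)\bigr|\ge\frac{|1+w|}4\,|I(p)|.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\mu=\mu(p)\in D$, so that $I((u+w)p)=(\mu+w)I(p)$ and
$|1+\mu|\ge5/4$. From the identity
$2(\mu+w)=(1+\mu)(1+w)-(1-\mu)(1-w)$ we obtain
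\begin{equation*}
2|\mu+w|\ge\Bigl(1-\frac35\Bigr)|1+\mu|\,|1+w|\ge\frac12\,|1+w|.\qedhere
\end{equation*}
\end{proof}

%=================================================
\section{The case of non-real zeros}\label{sec:nonreal}
%=================================================
In this section, we prove Theorem~\ref{thm:poly}. A conjugate pair of zeros
contributes to $p_y$ the square of a stable linear factor plus a constant,
and Proposition~\ref{prop:lower} shows that these constants are too small
to make the integral vanish.

\begin{proposition}\label{prop:nonzero}
Under the hypotheses of Theorem~\ref{thm:poly}, we have $E(y)\ne0$ whenever
$\Re y\ge0$.
\end{proposition}

\begin{proof}
Since $E(0)=1$, we may fix $y\ne0$ with $\Re y\ge0$.
The non-real $z_j$ form $K\ge0$ conjugate pairs, which we label
$r_ke^{\pm i\theta_k}$ for $1\le k\le K$. By~\eqref{eq:angles},
\begin{equation}\label{eq:pairs}
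\sum_{k=1}^K\tan^2\theta_k\le\frac1{24}.
\end{equation}

\medskip
\noindent
\textbf{\emph{Step 1: The factor of a conjugate pair.}}
Put
\begin{equation*}
w_k=\frac12\Bigl(r_ky+\frac1{r_ky}\Bigr),\qquad
v_k=\frac12\Bigl(r_ky-\frac1{r_ky}\Bigr).
\end{equation*}
Then $\Re w_k\ge0$ and $v_k^2=w_k^2-1$. For $z=r_ke^{\pm i\theta_k}$, we
have
\begin{equation*}
1+2zyu+z^2y^2=2zy\,\bigl(u+w_k\cos\theta_k\pm iv_k\sin\theta_k\bigr).
\end{equation*}
So the $k$th pair contributes to $p_y$ the factor
$4r_k^2y^2(\ell_k^2+c_k)$, where
\begin{equation*}
\ell_k=u+w_k\cos\theta_k,\qquad c_k=(w_k^2-1)\sin^2\theta_k.
\end{equation*}
The polynomial $\ell_k$ is stable. Also, $\Re w_k\ge0$ implies
$|\cos\theta_k+w_k\cos\theta_k|\le|1+w_k\cos\theta_k|$, and hence
\begin{equation}\label{eq:c}
|c_k|\le|1+w_k|^2\sin^2\theta_k
\le|1+w_k\cos\theta_k|^2\tan^2\theta_k.
\end{equation}

\medskip
\noindent
\textbf{\emph{Step 2: Expansion of the product.}}
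By Step~1 and~\eqref{eq:linear}, there are a constant $C\ne0$ and a stable
polynomial $q$ such that $p_y=Cq\prod_{k=1}^K(\ell_k^2+c_k)$.
For $S\subseteq\{1,\dots,K\}$, put $q_S=q\prod_{k\notin S}\ell_k^2$.
Each $q_S$ is stable, and
\begin{equation}\label{eq:expand}
\frac{E(y)}C=\sum_SI(q_S)\prod_{k\in S}c_k.
\end{equation}
We pass from $q_S$ to $q_\emptyset$ by multiplying twice by each $\ell_k$
with $k\in S$. Applying Proposition~\ref{prop:lower} at each multiplication
gives
\begin{equation*}
|I(q_\emptyset)|\ge|I(q_S)|\prod_{k\in S}\frac{|1+w_k\cos\theta_k|^2}{16}.
\end{equation*}
Together with~\eqref{eq:c}, this bounds the modulus of the term indexed by
$S$ in~\eqref{eq:expand} by
$|I(q_\emptyset)|\prod_{k\in S}(16\tan^2\theta_k)$.
Summing over nonempty $S$ and using~\eqref{eq:pairs}, we obtain
\begin{equation*}
\left|\frac{E(y)}C-I(q_\emptyset)\right|
\le\Bigl(\prod_{k=1}^K(1+16\tan^2\theta_k)-1\Bigr)|I(q_\emptyset)|
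\le\bigl(e^{2/3}-1\bigr)|I(q_\emptyset)|.
\end{equation*}
Now $e^{2/3}<2$, and $I(q_\emptyset)\ne0$ by Lemma~\ref{lem:disk}.
Therefore $E(y)\ne0$.
\end{proof}

What remains is the usual argument from the Hermite--Biehler theorem.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\Re y>0$. By Proposition~\ref{prop:nonzero}, every zero $\eta$ of $E$
has $\Re\eta<0$, and so $|y-\eta|>|-\bar y-\eta|$.
Since $E$ is real and nonconstant, it follows that
\begin{equation*}
|E(y)|>|E(-\bar y)|=|E(-y)|.
\end{equation*}
Hence $(\cL P)(y^2)\ne0$ by Lemma~\ref{lem:even}.
Every point of $\mathbb C\setminus(-\infty,0]$ is of the form $y^2$ with
$\Re y>0$, so all zeros of $\cL P$ lie in $(-\infty,0]$.
Finally, $\cL P$ has degree $N$ and constant term $1$, which gives the
stated factorization.
\end{proof}

%=================================================
\section{Proof of the main theorem}\label{sec:main}
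%=================================================
In this section, we apply Theorem~\ref{thm:poly} to the partial products
of~\eqref{eq:product} and pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\begin{equation*}
f_m(x)=\cL^m(F/\lambda_0)(x)=\sum_{n\ge0}b_{m,n}x^n,
\qquad b_{m,n}=\lambda_0^{-2^m}(\cL^m\lambda)_n.
\end{equation*}
As $\lambda_0>0$, it is enough to prove both assertions for $f_m$.
For large $T$, let
\begin{equation*}
P_T(x)=\prod_{0<\gamma\le T}(1+z_\rho x).
\end{equation*}
This polynomial is real, because $\rho\mapsto1-\bar\rho$ fixes $\gamma$ and
conjugates $z_\rho$. By Lemma~\ref{lem:zeros}, it satisfies the hypotheses
of Theorem~\ref{thm:poly}. The conclusion of that theorem is again a
polynomial satisfying its hypotheses, now with all angles zero.
Hence, for every $m\ge1$,
\begin{equation}\label{eq:iterate}
\cL^mP_T(x)=\prod_j(1+\sigma_jx)\quad\text{with all }\sigma_j>0,
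\end{equation}
where the $\sigma_j$ depend on $m$ and $T$.

Each coefficient of an $m$th iterate is a polynomial in finitely many of
the original coefficients. So~\eqref{eq:product} shows that
$\cL^mP_T\to f_m$ coefficientwise as $T\to\infty$.
The coefficients in~\eqref{eq:iterate} are the elementary symmetric
functions $e_n$ of the $\sigma_j$, and these satisfy
$0\le e_{n+1}\le e_1e_n$. In the limit,
\begin{equation}\label{eq:limit}
b_{m,0}=1,\qquad0\le b_{m,n+1}\le b_{m,1}b_{m,n}
\qquad(m\ge1,\ n\ge0).
\end{equation}

\medskip
\noindent
\textbf{\emph{Proof of (i).}}
We show by induction on $m$ that $f_m$ is entire and has strictly positive
coefficients.
Since $\Re z_\rho>0$, the polynomial $P_T$ is a product of real linear and
quadratic factors with positive coefficients and constant term $1$.
Its $n$th coefficient is therefore nondecreasing in $T$, and is positive
once $\deg P_T\ge n$. As $\xi$ has infinitely many zeros, $b_{0,n}>0$ for
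all $n$. This settles $m=0$.

Assume the claim for $m$. Then $0\le b_{m+1,n}\le b_{m,n}^2$, so $f_{m+1}$
is entire. Suppose that $b_{m+1,k}=0$ for some $k$.
By~\eqref{eq:limit}, we have $k\ge1$ and $b_{m+1,n}=0$ for all $n\ge k$.
In other words,
\begin{equation*}
\frac{b_{m,n+1}}{b_{m,n}}=\frac{b_{m,n}}{b_{m,n-1}}\qquad(n\ge k).
\end{equation*}
The positive sequence $(b_{m,n})_{n\ge0}$ is then eventually geometric,
which is impossible because $f_m$ is entire.
Hence all $b_{m+1,n}$ are positive.

\medskip
\noindent
\textbf{\emph{Proof of (ii).}}
Fix $m\ge1$. The coefficients in~\eqref{eq:iterate} satisfy
$0\le e_n\le e_1^n/n!$, and $e_1\to b_{m,1}$ as $T\to\infty$.
By dominated convergence, $\cL^mP_T\to f_m$ locally uniformly.
Thus $f_m\in\mathcal{LP}$. Since $f_m(0)=1$, Hurwitz's theorem shows that
all zeros of $f_m$ are negative.
\end{proof}

%=================================================
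\section*{Declaration of AI usage}
%=================================================
This manuscript was written by an AI system.
None of its proofs depends on machine computation.

\begin{thebibliography}{99}

\bibitem{BM04}
G. Boros and V. H. Moll, \emph{Irresistible Integrals},
Cambridge University Press, Cambridge, 2004.

\bibitem{Bra11}
P. Br\"and\'en, Iterated sequences and the geometry of zeros,
J. Reine Angew. Math. 658 (2011), 115--131.

\bibitem{dB50}
N. G. de Bruijn, The roots of trigonometric integrals,
Duke Math. J. 17 (1950), 197--226.

\bibitem{CYZ18}
H. Z. Q. Chen, A. L. B. Yang and P. B. Zhang, The real-rootedness of
generalized Narayana polynomials related to the Boros--Moll polynomials,
Rocky Mountain J. Math. 48 (2018), 107--119.

\bibitem{CNV86}
G. Csordas, T. S. Norfolk and R. S. Varga, The Riemann hypothesis and the
Tur\'an inequalities, Trans. Amer. Math. Soc. 296 (1986), 521--541.

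\bibitem{Dav00}
H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{DL11}
D. K. Dimitrov and F. R. Lucas, Higher order Tur\'an inequalities for the
Riemann $\xi$-function, Proc. Amer. Math. Soc. 139 (2011), 1013--1022.

\bibitem{GORZ19}
M. Griffin, K. Ono, L. Rolen and D. Zagier, Jensen polynomials for the
Riemann zeta function and other sequences,
Proc. Natl. Acad. Sci. USA 116 (2019), 11103--11110.

\bibitem{LM26}
Y. Liu and J. Mao, Infinite log-concavity of the Taylor coefficients of the
Riemann xi-function, arXiv:2610.04972 (2026).

\bibitem{MS10}
P. R. W. McNamara and B. E. Sagan, Infinite log-concavity: developments and
conjectures, Adv. in Appl. Math. 44 (2010), 1--15.

\bibitem{RS02}
Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials},
Oxford University Press, Oxford, 2002.

\bibitem{Sra26}
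S. Sra, On some positivity properties of the Riemann $\Xi$ function,
arXiv:2611.02944 (2026).

\bibitem{XZ26}
M. H. Y. Xie and P. B. Zhang, Infinite log-concavity of the Boros--Moll
sequences, arXiv:2609.20653 (2026).

\bibitem{Zhu23}
Zhu, Math. Z. (2023); result and conjecture as reported in~\cite{LM26}.

\end{thebibliography}
\end{document}
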